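\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lane-Emden-Hardy equations under the Pohozaev condition]{Liouville type theorems for non-critical higher order Lane-Emden-Hardy equations under the Pohozaev condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $(-\Delta)^{m}u=g(u)/|x|^{a}$ in $\R^{n}$, where $1\leq m<\frac n2$, $0\leq a<2m$, and $g$ is continuous, positive on $(0,\infty)$ and satisfies the Pohozaev condition
\[
tg(t)\leq\frac{2(n-a)}{n-2m}\int_{0}^{t}g(s)\,ds .
\]
No gap is required in this inequality. Under a mild condition at infinity, we prove that a nontrivial solution exists if and only if $g$ is a multiple of the critical power near $0$, and that every such solution solves the pure critical equation. If $0\leq a\leq1$ and $n\geq2m+2$, we assume that $g$ is nondecreasing. In all other cases no monotonicity is needed.
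\end{abstract}
\maketitle
{\small {\bf Keywords:} Lane-Emden-Hardy equations; Liouville theorems; General nonlinearities; Pohozaev identity; Harnack inequality; Blowing-up analysis.}

\section{Introduction}

This paper deals with the Liouville property for the higher order equations
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^{m}u(x)=\dfrac{g(u(x))}{|x|^{a}}\quad\text{in }\R^{n}\setminus\{0\},\\[4pt]
u\geq0,\qquad u\in C^{2m}(\R^{n}\setminus\{0\})\cap C(\R^{n}),
\end{cases}
\end{equation}
where $n\geq3$, $1\leq m<\frac n2$, $0\leq a<2m$, and $g\in C([0,\infty))$ is positive on $(0,\infty)$. We write
\[
\gamma:=n-2m,\qquad q:=\frac{2(n-a)}{n-2m}>2,\qquad G(t):=\int_{0}^{t}g(s)\,ds .
\]
Thus $q-1=\frac{n+2m-2a}{n-2m}$ is the critical exponent.

For $g(t)=t^{p}$ and $a=0$, nonexistence in the range $1<p<q-1$ is due to Gidas and Spruck \cite{GS} ($m=1$), Lin \cite{Lin} ($m=2$) and Wei and Xu \cite{WX} (all $m$). Dai, Peng and Qin \cite[Theorem 1.1 and Remark 1.3]{DPQ} obtained it for $0\leq a<2m$, provided that $a\leq2+2p$ or $u=o(|x|^{2})$. Ng\^o and Ye \cite{NY} removed this proviso and showed that solutions exist for every $p\geq q-1$; see also Dai and Qin \cite{DQ} and Yang \cite{Y}. So the case of pure powers is settled.

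For general $g$, moving spheres and scaling spheres require the pointwise condition
\begin{equation}\label{old}
g(t)/t^{q-1}\ \text{ is nonincreasing}.
\end{equation}
See Li and Zhang \cite{LZ} for $m=1$, $a=0$, and \cite{DQ} for higher orders and weights, where $g$ is also nondecreasing. The Pohozaev identity suggests that the integrated condition
\begin{equation}\label{P}
tg(t)\leq qG(t)\qquad\text{for all }t>0
\end{equation}
should suffice. It says that $G(t)/t^{q}$ is nonincreasing, and it follows from \eqref{old}. The difficulty is that a solution is not known to be bounded, to decay, or to have finite energy.

When $m=1$ and $a=0$, integrated conditions have been treated by Quittner and Souplet \cite{QS} and in \cite{SLD}, and we claim nothing new in that case. For higher orders, the closest works stem from the proof of the H\'enon-Lane-Emden conjecture in \cite{OAI}. Its method was carried to other orders by Mei and Wei \cite{MW}, Li, Lu and Zhang \cite{LLZ} and Le \cite{Le}. Systems with non-power nonlinearities are considered by Hu, Long and Zou \cite{HLZ}. The method of \cite{OAI} uses the monotonicity of the nonlinearity, and it absorbs its error terms by means of a fixed gap below the critical exponent. We need no gap, and for $a>1$ no monotonicity.

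Our main result is as follows.

\begin{thm}\label{T1}
Assume $n\geq3$, $1\leq m<\frac n2$, $0\leq a<2m$, that $g$ satisfies \eqref{P}, and that one of the following holds:
\[
\text{i) $g$ is nondecreasing},\qquad\text{ii) $a>1$},\qquad\text{iii) $n=2m+1$}.
\]
Let $u\not\equiv0$ solve \eqref{PDE}. If $m\geq2$, assume also that
\begin{equation}\label{growth}
\liminf_{t\to\infty}\frac{g(t)}{t^{p_{0}}}>0\ \text{ for some }p_{0}>1,\qquad\text{or}\qquad u(x)=o(|x|^{2})\ \text{ as }|x|\to\infty .
\end{equation}
Then $u>0$, and there is $c>0$ such that $g(t)=ct^{q-1}$ for all $0\leq t<\sup u$.
\end{thm}

This decides the existence question within the class \eqref{P}.

\begin{thm}\label{T2}
Let $n,m,a,g$ be as in Theorem \ref{T1}. Then \eqref{PDE} has a solution $u\not\equiv0$ (satisfying \eqref{growth} if $m\geq2$) if and only if $g(t)/t^{q-1}$ is constant on some interval $(0,t_{0})$. If $a=0$, every such solution has the form $c(\lambda^{2}+|x-x_{0}|^{2})^{-\gamma/2}$.
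\end{thm}

\begin{rem}
Theorem \ref{T1} applies to $g(t)=t^{p}\theta(t)$ with $1<p<q-1$, where $\theta$ is any continuous function with values in $[1,\frac{q}{p+1}]$, taken nondecreasing in case i). Such a $g$ may violate \eqref{old} in every interval. The theorem also allows equality in \eqref{P} near $0$ and near $\infty$.

The choice $\theta\equiv1$ gives the subcritical part of \cite[Theorem 1.1]{DPQ}. The other part of that theorem concerns $a\geq2$ and $u\in C^{2m-2}(\R^{n})$. As in \cite{DPQ}, it follows from the integral equation (Theorem \ref{equiv} below, which does not use \eqref{P}), because $(-\Delta)^{m-1}u$ is then unbounded near $0$.
\end{rem}

\begin{rem}
The constant $q$ in \eqref{P} cannot be increased, since supercritical powers admit solutions \cite{NY}. Assumption \eqref{growth} cannot be dropped, since $e^{x_{1}}$ solves $\Delta^{2}u=u$. Our proof does not remove the monotonicity of $g$ when $0\leq a\leq1$ and $n\geq2m+2$, and it does not treat $a<0$.
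\end{rem}

Section 2 contains the proof of Theorem \ref{T1}. Its aim is an a priori bound for the nonnegative measure $|x|^{-a}(qG(u)-ug(u))\,dx$. In case i) we start from the interval comparison of \cite{OAI}. In case ii) we use instead a Fourier inequality for the Riesz kernel multiplied by a reflection matrix. When $a=0$ the measure does not control the energy, and we close the estimate with a Harnack inequality of Schoen type, valid wherever the measure is small. A blowing-down argument then shows that the measure vanishes. Theorem \ref{T2} is proved in Section 3.

\section{Proof of Theorem \ref{T1}}

Let $u\not\equiv0$ be as in Theorem \ref{T1}. Put $K(z):=|z|^{-\gamma}$, so that $(-\Delta)^{m}K=c_{n,m}\delta_{0}$ with $c_{n,m}>0$. The hypotheses are unchanged if $g$ is multiplied by a positive constant. Hence we may write the equation as
\[
(-\Delta)^{m}u=c_{n,m}\rho,\qquad\rho:=wg(u),\qquad w(x):=|x|^{-a}.
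\]
We set $\rho(\Omega):=\int_{\Omega}\rho$ and
\[
F:=wG(u),\qquad P:=(n-a)F-\frac\gamma2u\rho=\frac\gamma2w\big(qG(u)-ug(u)\big)\geq0,\qquad d\mu:=P\,dx .
\]
By \eqref{P}, $G(\lambda t)\leq\lambda^{q}G(t)$ for $\lambda\geq1$. The letters $C,c$ denote positive constants. In subsections 2.2--2.5 they depend only on $n,m,a$, unless indicated. Elsewhere they may depend on $u$ and $g$, but never on the ball under consideration.

We use two known results on the pure critical equation.

\smallskip
\noindent{\bf (A)} (\cite{CLO,Li}) If $U>0$ is continuous on $\R^{n}$ and $U=K*(cU^{\frac{n+2m}{n-2m}})$, then $U=c'(\lambda^{2}+|x-x_{0}|^{2})^{-\gamma/2}$ for some $c',\lambda>0$ and $x_0\in\R^n$.

\smallskip
\noindent{\bf (B)} (\cite[Section 1]{Y}) Let $0\leq a<2m$. If $0\leq V\in C(\R^{n}\setminus\{0\})$ is a distributional solution of $(-\Delta)^{m}V=|x|^{-a}V^{q-1}$ in $\R^{n}\setminus\{0\}$ with a non-removable singularity at $0$, then $V$ is radially symmetric about $0$.

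\subsection{From the PDE to the integral equation}
Since $\gamma\leq n-2$, the kernel $K$ is superharmonic. The mean of $K(\cdot-y)$ over $\partial B_{r}(x)$ is symmetric in $r$ and $|x-y|$. Therefore
\begin{equation}\label{mean}
\frac1{|\partial B_{r}|}\int_{\partial B_{r}(x)}K(\cdot-y)\leq\max\{r,|x-y|\}^{-\gamma}.
\end{equation}
The next argument follows the approach of \cite{CDM,NY}.

\begin{thm}\label{equiv}
We have $u=K*\rho$ in $\R^{n}$. In particular, $u$ is positive and superharmonic, and $\inf u=0$.
\end{thm}

\begin{proof}
Since $u$ is bounded near $0$ and $n>2m$, a cut-off argument shows that the equation holds in $\mathcal D'(\R^{n})$.

Let $m\geq2$. Fix a radially nonincreasing $\zeta\in C_{c}^{\infty}(B_{2})$ with $\zeta=1$ on $B_{1}$, and put $\zeta_{R}:=\zeta(\cdot/R)^{k}$ with a large integer $k$. We claim that $\int_{B_{R}}u=o(R^{n+2})$. Only the first alternative in \eqref{growth} needs a proof. In that case $t^{p_{0}}\leq C(1+g(t))$ and $|\Delta^{m}\zeta_{R}|\leq CR^{-2m}\zeta_{R}^{1/p_{0}}$, so
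\[
\int u^{p_{0}}\zeta_{R}\leq CR^{n}+CR^{a}\int\rho\zeta_{R}\leq CR^{n}+CR^{a-2m}\int u\zeta_{R}^{1/p_{0}}.
\]
Young's inequality gives $\int_{B_{R}}u^{p_{0}}\leq CR^{n}$ for $R\geq1$, and the claim follows.

Let $\Gamma:=-\Delta K=\gamma(2m-2)|z|^{-\gamma-2}$. Then $(-\Delta)^{m}(\zeta_{R}\Gamma)=-c_{n,m}\Delta\delta_{0}+e_{R}$, where $e_{R}$ is supported in $B_{2R}$ and $|e_{R}|\leq CR^{-n-2}$. Convolve this identity with $u$ and let $R\to\infty$. By the claim, $e_{R}*u\to0$ locally uniformly. Hence $-\Delta u=\Gamma*\rho\geq0$.

Thus $u$ is superharmonic for every $m\geq1$, and the Riesz representation theorem gives $u=c_{0}+K*\rho$ with $c_{0}\geq0$. By \eqref{mean}, the mean of $u-c_{0}$ over $\partial B_{R}$ tends to $0$. If $c_{0}>0$, then $g(u)\geq c$ on half of each large sphere. This gives $K*\rho(0)\geq c\int^{\infty}R^{2m-a-1}dR=\infty$, which is impossible. So $c_{0}=0$.
\end{proof}

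\subsection{Basic estimates}
For $x\in\R^{n}$ and $r>0$, define
\begin{gather*}
h(x,r):=\int\frac{\rho(y)\,dy}{\max\{r,|x-y|\}^{\gamma}},\qquad M(x,r):=r^{\gamma}h(x,r),\\
b(x,r):=\int_{|x-y|>r}\frac{\rho(y)\,dy}{|x-y|^{\gamma}}.
\end{gather*}
As $r$ increases, $h$ decreases continuously from $u(x)$ to $0$, while $\partial_{r}M=\gamma r^{\gamma-1}b\geq0$. Clearly
\begin{equation}\label{basic}
b\leq h,\qquad\rho(B_{r}(x))\leq M(x,r),\qquad h(y,r)\leq\Big(1+\frac{|x-y|}r\Big)^{\gamma}h(x,r).
\end{equation}
In particular, $u\geq(1+L)^{-\gamma}h(x,r)$ on $\overline{B_{Lr}(x)}$. By \eqref{mean}, the mean of $u$ over $\partial B_{r}(x)$ is at most $h(x,r)$. On $B_{r}(x)$ we have $u\leq K*(\rho1_{B_{2r}(x)})+2^{\gamma}h(x,r)$. So the weak type estimate for Riesz potentials yields
\begin{equation}\label{weak}
|\{u\geq s\}\cap B_{r}(x)|\leq C\big(M(x,r)/s\big)^{n/\gamma}\qquad\text{for all }s>0 .
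\end{equation}

The next lemma holds without any monotonicity of $g$.

\begin{lem}\label{lower}
For all $x$ and $r$,
\begin{equation}\label{low1}
r^{2m}(|x|+r)^{-a}G(h(x,r))\leq Ch(x,r)\,b(x,r).
\end{equation}
Consequently,
\begin{equation}\label{low2}
r^{2m}(|x|+r)^{-a}G(t)\leq Ct^{2}\qquad\text{for }0<t\leq h(x,r).
\end{equation}
\end{lem}

\begin{proof}
Let $s:=2^{-\gamma}h(x,r)$ and $\Psi(t):=\int_{0}^{t}(G(s)-G(\tau))_{+}d\tau\leq sG(s)$. Since $\Psi$ is concave and nondecreasing, $\Psi(u)$ is a nonnegative superharmonic function. Its Riesz measure dominates $g(u)1_{\{u<s\}}|\nabla u|^{2}$. Hence
\begin{equation}\label{riesz}
\int_{\{u<s\}}g(u)|\nabla u|^{2}|x-y|^{2-n}dy\leq CsG(s).
\end{equation}
We have $u\geq s$ on $\partial B_{r}(x)$. By Fatou's lemma, $\liminf_{t\to\infty}u(x+te)=0$ for a.e. unit vector $e$. Along such a ray,
\[
G(s)\leq\int_{r}^{\infty}g(u)1_{\{u<s\}}|\nabla u|\,dt .
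\]
The function $\omega(t):=t^{2m}(|x|+t)^{-a}$ is increasing. Integrating in $e$ and using the Cauchy-Schwarz inequality and \eqref{riesz}, we get
\begin{align*}
G(s)^{2}&\leq C\iint_{t>r}g(u)\frac{\omega(t)}t\,dt\,de\ \iint_{t>r}g(u)1_{\{u<s\}}|\nabla u|^{2}\frac t{\omega(t)}\,dt\,de\\
&\leq C\,b(x,r)\,\frac{sG(s)}{\omega(r)} .
\end{align*}
This proves \eqref{low1}. For \eqref{low2}, apply \eqref{low1} at a radius $r'\geq r$ with $h(x,r')=t$.
\end{proof}

\begin{lem}\label{sup}
There is $\eta_{0}>0$ such that each of the following conditions implies $u\leq Ch(x,r)$ on $B_{r/2}(x)$:

(a) $\|\rho/u\|_{L^{\sigma}(B_{r}(x))}\leq Lr^{n/\sigma-2m}$ for some $\sigma>\frac n{2m}$ (here $C$ also depends on $L,\sigma$);

(b) for some $D>0$, $\rho\leq qD^{-2m/\gamma}u^{n/\gamma}$ in $B_{r}(x)$ and $\rho(B_{r}(x))\leq\eta_{0}D$.
\end{lem}

\begin{proof}
Let $y$ maximize $(r-|y-x|)^{\gamma}u(y)$ over $\overline{B_{r}(x)}$, and put $d:=r-|y-x|$. Then $u\leq2^{\gamma}u(y)$ on $B_{d/2}(y)$. For $\theta\leq\frac12$ let $f:=\rho1_{B_{\theta d}(y)}$. In case (a), H\"older's inequality gives $K*f(y)\leq CL\theta^{2m-n/\sigma}u(y)$. In case (b),
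\[
K*f(y)\leq C\|f\|_{\infty}^{\gamma/n}\|f\|_{1}^{2m/n}\leq C\eta_{0}^{2m/n}u(y).
\]
So $K*f(y)\leq\frac12u(y)$ if $\theta$, respectively $\eta_{0}$, is small. Then $u(y)\leq2h(y,\theta d)\leq C(r/d)^{\gamma}h(x,r)$. The choice of $y$ gives the conclusion.
\end{proof}

Call a ball $B_{r}(x)$ \emph{admissible} if $a=0$ or $|x|>50r$. Such a ball can be \emph{normalized} as follows. With $h=h(x,r)$, replace $u$, $w$, $g$ by
\[
u(x+r\,\cdot)/h,\qquad w(x+r\,\cdot)/w(x),\qquad r^{2m}w(x)g(h\,\cdot)/h .
\]
This preserves \eqref{P} and the equation $u=K*\rho$, and it divides $F\,dx$ and $\mu$ by $r^{\gamma}h^{2}$. By \eqref{basic}, \eqref{weak} and \eqref{low2}, the normalized objects satisfy
\begin{equation}\label{norm}
\begin{gathered}
c\leq w\leq C,\quad|\nabla w|\leq C,\quad u\geq c,\quad h(\cdot,\delta)\leq C\delta^{-\gamma}\ \ (0<\delta\leq1)\quad\text{on }B_{3},\\
G(t)\leq C(t^{2}+t^{q}),\qquad\int_{B_{3}}u^{\sigma}\leq C_{\sigma}\quad(0<\sigma<n/\gamma).
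\end{gathered}
\end{equation}

We also need a standard absorption lemma (cf. \cite{Si}).

\begin{lem}\label{absorb}
Let $\tau>0$, and let $\nu$ be a measure which is locally finite on $\R^{n}\setminus\{0\}$, and on $\R^{n}$ if $a=0$. Suppose that for every $\eps>0$ and all admissible balls,
\[
\nu(B_{r}(x))\leq\eps\,\nu(B_{25r}(x))+C_{\eps}r^{-\tau}M(x,r)^{2}.
\]
Then $\nu(B_{r}(x))\leq Cr^{-\tau}M(x,r)^{2}$ for all admissible balls, where $C$ depends only on $n,m,\tau$ and the constants $C_{\eps}$.
\end{lem}

\begin{proof}
Let $Q<\infty$ be the supremum of $s^{\tau}\nu(B_{s}(y))$ over all balls with $B_{50s}(y)\subset B_{50r}(x)$. These balls are admissible and satisfy $M(y,s)\leq CM(x,r)$. Each $B_{25s}(y)$ is covered by $N(n)$ balls of radius $s/2$ from the same family. So $Q\leq2^{\tau}N\eps Q+CC_{\eps}M(x,r)^{2}$. Now take $\eps$ small.
\end{proof}

\subsection{Pohozaev identity}
Identities of the following type are well known. For a recent use in connection with singular limits, see \cite{Mix}.

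\begin{lem}\label{poh}
Let $B=B_{r}(x_{0})$, where $x_{0}=0$, or $a=0$, or $0\notin\overline B$. Then
\begin{equation}\label{Poh}
r\int_{\partial B}F=\mu(B)+a\int_{B}\frac{x_{0}\cdot x}{|x|^{2}}F\,dx+\mathcal I(B),
\end{equation}
where
\[
\mathcal I(B):=\frac\gamma2\int_{B}\int_{\R^{n}\setminus B}\frac{|y-x_{0}|^{2}-|x-x_{0}|^{2}}{|x-y|^{\gamma+2}}\rho(x)\rho(y)\,dy\,dx\geq0 .
\]
\end{lem}

\begin{proof}
Differentiating $u=K*\rho$ gives
\[
(x-x_{0})\cdot\nabla u(x)+\frac\gamma2u(x)=\frac\gamma2\int\frac{|y-x_{0}|^{2}-|x-x_{0}|^{2}}{|x-y|^{\gamma+2}}\rho(y)\,dy .
\]
The modulus of the kernel is at most $|x-y|^{-\gamma}+2|x-x_{0}||x-y|^{-\gamma-1}$. Splitting at $|x-y|=|x-x_{0}|/2$, we see that the integral of this bound against $\rho$ is bounded for $x\in B$. Multiply the identity by $\rho(x)$ and integrate over $B$. The integral over $B\times B$ vanishes by antisymmetry. Since $\rho\nabla u=w\nabla G(u)$, an integration by parts gives \eqref{Poh}.
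\end{proof}

\subsection{A local Pohozaev inequality}
For a bounded interval $I$, let $[f]_{I}$ denote $\frac12|I|$ times the sum of the values of $f$ at the two endpoints of $I$. The next lemma is a form of the interval comparison of \cite{OAI}. It is related to continuous Steiner symmetrization \cite{Br}.

\begin{lem}\label{interval}
Let $k\in C^{1}(\R)$ be nonnegative, even, and nonincreasing on $[0,\infty)$. For bounded intervals $I,J$,
\[
[k*1_{J}]_{I}+[k*1_{I}]_{J}\geq\int_{I}\int_{J}\big(2k(t-t')+(t-t')k'(t-t')\big)\,dt'dt .
\]
\end{lem}

\begin{proof}
Let $c_{I},c_{J}$ be the midpoints. Since $[f]_{I}=\int_{I}((t-c_{I})f)'dt$, the left side minus the right side equals $-(c_{I}-c_{J})\,\Theta'(c_{I}-c_{J})$, where $\Theta:=k*1_{I-c_{I}}*1_{J-c_{J}}$. This is nonnegative, because $\Theta$ is even and nonincreasing on $[0,\infty)$.
\end{proof}

\begin{thm}\label{local}
Assume i) or iii). There is $\kappa=\kappa(n,m,a)>0$ such that for every admissible ball, with $h=h(x,r)$,
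\begin{equation}\label{loc}
\int_{B_{r}(x)}(P+aF)\leq C\int_{B_{2r}(x)}F\Big(\frac hu\Big)^{\kappa}+Cr^{\gamma}h^{2}.
\end{equation}
\end{thm}

\begin{proof}
We normalize the ball, so that \eqref{norm} holds.

\emph{Case iii).} Here $\gamma=1$. Since $\rho(B_{3})\leq C$, the one-dimensional maximal inequality gives $s\in(1,2)$ such that
\[
\rho\big(B_{3}\cap\{||y|-s|<\delta\}\big)\leq C\delta\qquad\text{for all }\delta>0 .
\]
For $|x|=s$ we have $|x-y|^{-1}\leq||y|-s|^{1/q-1}|x-y|^{-1/q}$. By Minkowski's inequality and \eqref{mean},
\[
\|u\|_{L^{q}(\partial B_{s})}\leq C+C\int_{B_{3}}||y|-s|^{1/q-1}\rho(y)\,dy\leq C .
\]
Thus $\int_{\partial B_{s}}F\leq C$. Now apply \eqref{Poh} to the corresponding ball in the original variables. If $a>0$, then $x_{0}\cdot x/|x|^{2}\geq\frac12$ on that ball. This gives \eqref{loc}.

\emph{Case i).} Fix $\phi\in C_{c}^{\infty}(B_{2})$ with $0\leq\phi\leq1$ and $\phi=1$ on $B_{1}$. Put $\psi:=\phi w$ and $\delta(s):=\min\{1,s^{-1/(\gamma+1)}\}$. Splitting the potential at distance $\delta(u(x))$ from $x$ and using \eqref{norm}, we get
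\begin{equation}\label{comm}
|K*(\phi\rho)-\phi u|\leq Cu\,\delta(u)\qquad\text{on }\overline{B_{2}} .
\end{equation}

For a unit vector $e$ and $0<s<u(x)$, let $I_{e}(x,s)$ be the component of $\{u>s\}\cap(x+\R e)$ that contains $x$. Let $\lambda_{e}(x,s):=\min\{1,|I_{e}(x,s)|\}$. If $|I_{e}(x,s)|>2\delta(s)$, then $u>s$ at one of the points $x\pm\delta(s)e$. The proportion of such directions $e$ is at most $2h(x,\delta(s))/s$. Hence
\begin{equation}\label{len}
\frac1{|S^{n-1}|}\int_{S^{n-1}}\lambda_{e}(x,s)\,de\leq C\delta(s),\qquad x\in B_{2}.
\end{equation}

For an interval $I$, let $\psi_{I}:=\inf_{I}\psi$. This vanishes unless $I\subset B_{2}$. Define
\[
\rho_{e}(x):=\int_{0}^{u(x)}\psi_{I_{e}(x,s)}\,dg(s).
\]
Since $\psi$ is Lipschitz and $dg\geq0$,
\begin{equation}\label{rhoe}
0\leq\phi\rho-\rho_{e}\leq C1_{B_{2}}\Big(g(0)+\int_{0}^{u}\lambda_{e}(\cdot,s)\,dg(s)\Big).
\end{equation}
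Let $\Sigma$ denote summation over the components $I$ of $\{u>s\}$ on a line parallel to $e$, followed by integration over all such lines and against $dg(s)$. For intervals $I,J$ on two lines at distance $d>0$, apply Lemma \ref{interval} with $k(t)=(t^{2}+d^{2})^{-\gamma/2}$. Multiply by $\psi_{I}\psi_{J}$ and apply $\Sigma$ to both $I$ and $J$. This gives
\begin{equation}\label{sum}
\Sigma\,\psi_{I}[K*\rho_{e}]_{I}\geq\int\rho_{e}\,K_{e}*\rho_{e},\qquad K_{e}(z):=K(z)\Big(1-\frac\gamma2\frac{(z\cdot e)^{2}}{|z|^{2}}\Big).
\end{equation}
Fubini's theorem applies, since the terms on the left are nonnegative and $|K_{e}|\leq CK$.

At the endpoints of $I$ we have $u=s$. By $\rho_{e}\leq\phi\rho$ and \eqref{comm}, the left side of \eqref{sum} is at most
\[
\int\psi(x)\int_{0}^{u(x)}s\big(\phi(x)+C\lambda_{e}(x,s)+C\delta(s)\big)\,dg(s)\,dx .
\]
The right side is at least $\int\phi\rho\,K_{e}*(\phi\rho)-C\int(\phi\rho-\rho_{e})u$. Now average in $e$. The mean of $K_{e}$ is $(1-\frac\gamma{2n})K$, and $\int_{0}^{t}s\,dg(s)=tg(t)-G(t)$. Using \eqref{comm}--\eqref{rhoe}, we obtain
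\[
\int\phi^{2}(u\rho-F)\geq\Big(1-\frac\gamma{2n}\Big)\int\phi^{2}u\rho-C\int_{B_{2}}u\,\tilde g(u),
\]
where $\tilde g(t):=g(0)+\int_{0}^{t}\delta(s)\,dg(s)\geq\delta(t)g(t)$. Since $P+aF=nF-\frac\gamma2u\rho$, this says that
\[
\int\phi^{2}(P+aF)\leq C\int_{B_{2}}u\,\tilde g(u).
\]
Take $\theta:=m/(\gamma q)$ and $\kappa:=\theta/(\gamma+1)$. For $t\geq c$,
\[
t\tilde g(t)\leq tg(t^{\theta})+\delta(t^{\theta})\,tg(t)\leq Ct^{1+\theta q}+Ct^{-\kappa}G(t).
\]
Since $1+\theta q<n/\gamma$, the estimate \eqref{loc} follows from \eqref{norm}.
\end{proof}

\subsection{A priori estimates for $a>0$}

\begin{thm}\label{apos}
Let $a>0$. Then $\int_{B_{r}(x)}F\leq Cr^{\gamma}h(x,r)^{2}$ for every admissible ball. Moreover,
\begin{equation}\label{main}
\mu(B_{R})\leq CR^{\gamma}h(0,R)^{2}\qquad\text{for all }R>0 .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{Poh}, $\mu(B_{R})\leq C\int_{B_{2R}\setminus B_{R}}F$. This annulus is covered by boundedly many admissible balls of radius $R/60$. So it suffices to prove the first assertion.

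\emph{Cases i) and iii).} Split the integral on the right of \eqref{loc} at $u=\Lambda h$, where $\Lambda\geq1$. By \eqref{low2},
\[
a\int_{B_{r}(x)}F\leq C\Lambda^{-\kappa}\int_{B_{2r}(x)}F+C\Lambda^{q}r^{\gamma}h^{2}.
\]
Now apply Lemma \ref{absorb} with $\tau=\gamma$.

\emph{Case ii).} By case iii), we may assume $\gamma\geq2$. The condition $a>1$ means that
\[
p:=q-1<p_{1}:=\frac{n+2m-2}{\gamma}.
\]
Normalize an admissible ball. If $m=1$, then $p-1<2/\gamma$. By \eqref{norm}, $\rho/u\leq Cu^{p-1}$ is bounded in $L^{\sigma}(B_{2})$ for some $\sigma>n/2$. Lemma \ref{sup}(a) gives $u\leq C$ on $B_{1}$, and we are done.

Let $m\geq2$. Define
\begin{gather*}
\Phi(t):=\int_{0}^{t}\frac{g(s)}s\,ds=\frac{G(t)}t+\int_{0}^{t}\frac{G(s)}{s^{2}}\,ds,\\
W:=-\Delta u=\Gamma*\rho,\qquad d\nu:=w\Phi(u)W\,dx .
\end{gather*}
By \eqref{norm}, $\Phi(t)\leq C(t+t^{p})$. Since $G(s)\geq(s/t)^{q}G(t)$ for $s\leq t$,
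\begin{equation}\label{Phi}
p\Phi(t)\geq qG(t)/t\geq g(t).
\end{equation}
By the Cauchy-Schwarz inequality, $|\nabla u|\leq\gamma\,|\cdot|^{-\gamma-1}*\rho\leq C\sqrt{uW}$. With $\phi$ as before, put
\[
f:=\phi\rho,\qquad X:=f\frac{\nabla u}u,\qquad T:=\int\phi^{2}\rho\frac{|\nabla u|^{2}}u,\qquad\mathcal R:=\int_{B_{2}}w\Phi(u)\sqrt{uW}.
\]

The matrix $O(z):=\mathrm{Id}-2z\otimes z/|z|^{2}$ is orthogonal, and $K*\rho=u$. So the inequality $|\xi\cdot O\xi'|\leq\frac12(|\xi|^{2}+|\xi'|^{2})$, applied to the values of $\phi\nabla u/u$ at $x$ and $y$, gives
\[
\iint K(x-y)\,X(x)\cdot O(x-y)X(y)\,dx\,dy\leq T .
\]
We have $\widehat K(\xi)=c|\xi|^{-2m}$ and $z_{i}z_{j}|z|^{-\gamma-2}=-\gamma^{-1}z_{j}\partial_{i}K$. Therefore
\[
\widehat{KO}(\xi)=\widehat K(\xi)\Big(\frac{\gamma-2}\gamma\,\mathrm{Id}+\frac{4m}\gamma\frac{\xi\otimes\xi}{|\xi|^{2}}\Big)\geq p_{1}\widehat K(\xi)\frac{\xi\otimes\xi}{|\xi|^{2}},
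\]
where we used $\gamma\geq2$. Plancherel's theorem and the Cauchy-Schwarz inequality now yield
\begin{equation}\label{four}
\int X\cdot\nabla K*f\leq\Big(\frac T{p_{1}}\int f\,\Gamma*f\Big)^{1/2}\leq\frac T2+\frac1{2p_{1}}\int f\,\Gamma*f .
\end{equation}
(This step is modelled on the proof of the Blachman-Stam inequality for the Fisher information \cite{Bl}.)

Since $\phi$ is Lipschitz, we have $|\nabla K*f-\phi\nabla u|\leq Cu$ and $|\Gamma*f-\phi W|\leq C\sqrt{uW}$. Thus \eqref{four} and \eqref{Phi} give
\[
p_{1}T\leq\int\phi^{2}\rho W+C\mathcal R\leq p\int\phi^{2}d\nu+C\mathcal R .
\]
On the other hand, an integration by parts gives
\[
T=\int\phi^{2}w\,\nabla\Phi(u)\cdot\nabla u\geq\int\phi^{2}d\nu-C\mathcal R .
\]
As $p<p_{1}$, we conclude that $\nu(B_{1})\leq C\mathcal R$.

By \eqref{norm}, $u\leq C\delta^{2}W+C\delta^{-\gamma}$ on $B_{2}$ for $0<\delta\leq1$. So for each $\eps>0$ there is $\Lambda_{\eps}$ such that
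\begin{equation}\label{uW}
u\leq\eps^{2}W\qquad\text{on }B_{2}\cap\{u>\Lambda_{\eps}\}.
\end{equation}
Hence $\sqrt{uW}\leq\eps W+\eps^{-1}\Lambda_{\eps}1_{\{u\leq\Lambda_{\eps}\}}$, and so $\nu(B_{1})\leq C\eps\,\nu(B_{2})+C_{\eps}$. Normalization divides $\nu$ by $r^{\gamma-2}h^{2}$. Thus Lemma \ref{absorb} applies in the original variables with $\tau=\gamma+2$, and it gives $\nu(B_{1})\leq C$ for every normalized ball. Finally $F\leq wu\Phi(u)$, and \eqref{uW} with $\eps=1$ gives $\int_{B_{1}}F\leq\nu(B_{1})+C\leq C$.
\end{proof}

\subsection{Blowing-up analysis and a priori estimates for $a=0$}
In this subsection $a=0$, so $q=2n/\gamma$. The left side of \eqref{loc} now need not control $\int F$. Define
\[
E(t):=\Big(\frac{t^{q}}{G(t)}\Big)^{\gamma/2m},\qquad A(t):=\inf_{0<s\leq t}\frac{E(s)}s .
\]
By \eqref{P}, $E$ is nondecreasing. For $t\leq h(x,r)$, choose $r'\geq r$ with $h(x,r')=t$. Then \eqref{low2} gives $M(x,r)\leq t(r')^{\gamma}\leq C_{0}E(t)/t$, where $C_{0}=C_{0}(n,m)$. Thus
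\begin{equation}\label{MA}
M(x,r)\leq C_{0}A(h(x,r)).
\end{equation}
The function $A$ is therefore positive. It is continuous and nonincreasing, and $A(t/2)\leq2A(t)$. From $E(t)\geq tA(t)$ and \eqref{P} we get
\begin{equation}\label{gA}
G(t)\leq A(t)^{-2m/\gamma}t^{1+n/\gamma},\qquad g(t)\leq qA(t)^{-2m/\gamma}t^{n/\gamma}.
\end{equation}

For the pure critical power, $\mu=0$ and $E$ is constant, and the next theorem reduces to Schoen's Harnack inequality (see \cite{LZ} for $m=1$). The idea of proving such inequalities by applying the Pohozaev identity on a neck is known; see for instance \cite{QZ}.

\begin{thm}\label{harnack}
There are $\eps_{0},C_{1}>0$ such that, for all $x$ and $r$,
\[
\mu(B_{r}(x))\leq\eps_{0}E(u(x))\quad\Longrightarrow\quad M(x,r)\leq C_{1}A(u(x)).
\]
\end{thm}

\begin{proof}
Suppose not. Then there are $x_{k},r_{k}$ with
\[
\mu(B_{r_{k}}(x_{k}))=o(E(u(x_{k}))),\qquad M(x_{k},r_{k})/A(u(x_{k}))\to\infty .
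\]
We pass to subsequences without comment.

\emph{Step 1. Choice of the blowing-up points.} We use the doubling argument of \cite{PQS}. Let $\ell>0$ be a continuous nonincreasing function of $u$, and let $x\in\R^{n}$ and $N>0$. Then there is a point $y$ with
\[
|y-x|\leq2N\ell(x),\qquad u(y)\geq u(x),\qquad\ell\geq\ell(y)/2\ \text{ on }B_{N\ell(y)}(y).
\]
Indeed, as long as the last property fails, move to a point of that ball where it fails. The process stays in a compact set, so it stops.

Put $\hat h_{k}:=h(x_{k},r_{k})$ and $\ell_{k}:=(A(u)/\hat h_{k})^{1/\gamma}$. Then $\ell_{k}(x_{k})=o(r_{k})$. Choose $N_{k}\to\infty$ with $N_{k}^{2}\ell_{k}(x_{k})=o(r_{k})$. Doubling from $x_{k}$ with $\ell_{k}$ and $N_{k}^{2}$ gives a point $y_{k}$. Write $l_{k}:=\ell_{k}(y_{k})$ and $D_{k}:=A(u(y_{k}))$. Then $u(y_k)\geq u(x_k)$ and
\[
A(u)\geq2^{-\gamma}D_{k}\qquad\text{on }B_{N_{k}^{2}l_{k}}(y_{k})\subset B_{r_{k}}(x_{k}).
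\]
Next apply doubling from $y_{k}$ with $(D_{k}/u)^{1/\gamma}$ and $N_{k}$. Since $u(y_{k})\geq2^{-\gamma}\hat h_{k}$, this gives $z_{k}$ with $|z_{k}-y_{k}|\leq4N_{k}l_{k}$ and $H_{k}:=u(z_{k})\geq u(y_{k})$. Moreover, $u\leq2^{\gamma}H_{k}$ on $B_{N_{k}\sigma_{k}}(z_{k})$, where $\sigma_{k}:=(D_{k}/H_{k})^{1/\gamma}\leq2l_{k}$. By \eqref{basic},
\[
M(z_{k},N_{k}l_{k})\geq(N_{k}l_{k})^{\gamma}h(z_{k},r_{k})\geq2^{-\gamma}N_{k}^{\gamma}D_{k}.
\]

Let
\[
u_{k}(x):=\frac{u(z_{k}+\sigma_{k}x)}{H_{k}},\qquad g_{k}(t):=\frac{\sigma_{k}^{2m}g(H_{k}t)}{H_{k}},\qquad R_{k}:=\frac{N_{k}l_{k}}{\sigma_{k}}\geq\frac{N_{k}}2 .
\]
We attach the index $k$ to all quantities associated with $u_{k}$ and $g_{k}$. This scaling divides $M$ and $A$ by $D_{k}$, and it divides $\mu$ and $E$ by $H_{k}D_{k}$. Hence
\begin{equation}\label{blow}
\begin{gathered}
u_{k}(0)=1,\quad u_{k}\leq2^{\gamma}\text{ on }B_{N_{k}},\quad A_{k}(1)\leq1,\quad A_{k}(u_{k})\geq2^{-\gamma}\text{ on }B_{2R_{k}},\\
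M_{k}(0,R_{k})\to\infty,\qquad\mu_{k}(B_{2R_{k}})=o(E_{k}(1)).
\end{gathered}
\end{equation}

\emph{Step 2. The limit has finite mass.} By \eqref{gA} and \eqref{blow}, $\rho_{k}$ and $G_{k}(u_{k})$ are bounded on $B_{N_{k}}$. So $\nabla u_{k}$ is locally bounded, and $u_{k}\to U$ locally uniformly. We have $h_{k}(0,r)\geq\frac12$ for a fixed small $r$, so $U>0$ by \eqref{basic}.

If $h_{k}(0,r)\geq\frac12$, then \eqref{MA} gives $r^{\gamma}\leq2C_{0}A_{k}(\frac12)\leq4C_{0}$. So for a fixed large $r$ we have $\int_{B_{r}}K\rho_{k}\geq\frac12$. On this ball $\rho_{k}\leq qG_{k}(u_{k})/u_{k}\leq CG_{k}(1)$. Therefore $G_{k}(1)\to\beta_{0}>0$. It follows that $E_{k}(1)$ is bounded, and $P_{k}\to0$ in $L^{1}_{loc}$. Since
\[
\nabla\big(G_{k}(u_{k})u_{k}^{-q}\big)=-\tfrac2\gamma\,u_{k}^{-q-1}P_{k}\nabla u_{k},
\]
we get $G_{k}(u_{k})u_{k}^{-q}\to\beta_{0}$ locally uniformly. Hence $\rho_{k}\to\rho_{\infty}:=q\beta_{0}U^{q-1}$ in $L^{1}_{loc}$.

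For fixed $x$, the potentials of $\rho_{k}1_{\{|y|>R\}}$ at $x$ and at $0$ have ratio $1+O(|x|/R)$. So $U=c_{0}+K*\rho_{\infty}$ with $c_{0}\geq0$. If $c_{0}>0$, this potential would be infinite; hence $c_{0}=0$. By (A), $\mathcal A:=\int\rho_{\infty}$ is finite. For each fixed $r$ we also have
\begin{equation}\label{lim}
\lim_{k\to\infty}M_{k}(0,r)\leq\mathcal A,\qquad\lim_{k\to\infty}r^{\gamma}b_{k}(0,r)\leq\int_{|y|>r}\rho_{\infty},
\end{equation}
because $b_{k}(0,r)=1-\int_{B_{r}}K\rho_{k}\to\int_{|y|>r}K\rho_{\infty}$.

\emph{Step 3. The neck.} Fix $\eps>0$ with $n':=n\frac{1-\eps}{1+\eps}>\gamma$, and let $\eta>0$ be small. Choose $r_{0}$ with $\rho_{\infty}(B_{r_{0}})>(1-\eta)\mathcal A$, and let $r_{1}\geq r_{0}/\eta$. The constants below do not depend on $r_{1}$ or $k$. By \eqref{blow} and \eqref{lim}, for large $k$ there is $r_{k}^{*}\in(r_{1},R_{k})$ with
\begin{equation}\label{rstar}
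M_{k}(0,r_{k}^{*})=(1+\eta)\mathcal A .
\end{equation}
Let $|x|=r\in[r_{1},r_{k}^{*}]$. Then
\[
\int_{|y|>r_{0}}\rho_{k}(y)\min\{1,(r/|y|)^{\gamma}\}\,dy\leq2\eta\mathcal A .
\]
In particular, $\rho_{k}(B_{r/2}(x))\leq C\eta$. By Lemma \ref{sup}(b) with $D=2^{-\gamma}$, we get $u_{k}\leq Cr^{-\gamma}$, and hence $\rho_{k}\leq Cr^{-n}$, on $B_{r/4}(x)$. Split the potential at $x$ into the parts from $B_{r_{0}}$, from $B_{\theta r}(x)$, and from the rest. This gives
\[
r^{\gamma}u_{k}(x)\leq(1+\eta)(1-\eta)^{-\gamma}\mathcal A+C\theta^{2m}+C\theta^{-\gamma}\eta .
\]
Take $\theta=\eta^{1/n}$ and fix $\eta$ small. Then, for $r_{1}\leq r\leq r_{k}^{*}$,
\begin{equation}\label{neck}
u_{k}\leq(1+\eps)\mathcal Ar^{-\gamma}\ \text{ on }\partial B_{r},\qquad\mathcal I_{k}(B_{r})\geq(1-\eps)\mathsf b(r),
\end{equation}
where $\mathsf b(r):=\frac\gamma2\mathcal A\,b_{k}(0,r)$. The second inequality is obtained by keeping only $x\in B_{r_{0}}$ in the definition of $\mathcal I_{k}$.

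\emph{Step 4. Contradiction.} Let $\Pi(r):=r\int_{\partial B_{r}}F_{k}$ and $Y(r):=(1+\eps)\mathsf b(r)-\mu_{k}(B_{r})$. We have $nF_{k}=P_{k}+\frac\gamma2u_{k}\rho_{k}$ and $\partial_{r}b_{k}(0,r)=-r^{-\gamma}\int_{\partial B_{r}}\rho_{k}$. So \eqref{neck} and \eqref{Poh} give
\begin{equation}\label{ode}
-rY'\geq n\Pi\geq n(1-\eps)\mathsf b\geq n'Y\qquad\text{on }[r_{1},r_{k}^{*}].
\end{equation}
Hence $Y(r)\leq(1+\eps)\mathsf b(r_{1})(r_{1}/r)^{n'}$.

On the same interval, $(1-\eta)\mathcal A\leq M_{k}(0,r)\leq(1+\eta)\mathcal A$. So \eqref{Poh}, \eqref{neck} and \eqref{low1} give
\[
-Y(r)\leq\mu_{k}(B_{r})\leq\Pi(r)\leq Cr^{n}G_{k}(h_{k}(0,r))\leq C_{2}\mathsf b(r).
\]
Define $L$ by $n(1-\eps)\log L=C_{2}+1$. For $Lr_{1}\leq r\leq r_{k}^{*}$, integrate the inequality $-rY'\geq n(1-\eps)\mathsf b$ over $[r/L,r]$. Since $\mathsf b$ is nonincreasing,
\[
(C_{2}+1)\mathsf b(r)\leq Y(r/L)-Y(r)\leq C\mathsf b(r_{1})(r_{1}/r)^{n'}+C_{2}\mathsf b(r).
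\]
Thus $b_{k}(0,r)\leq Cb_{k}(0,r_{1})(r_{1}/r)^{n'}$ on all of $[r_{1},r_{k}^{*}]$, the range $r\leq Lr_{1}$ being trivial. Since $\partial_{r}M_{k}=\gamma r^{\gamma-1}b_{k}$ and $n'>\gamma$,
\[
M_{k}(0,r_{k}^{*})\leq M_{k}(0,r_{1})+Cr_{1}^{\gamma}b_{k}(0,r_{1}).
\]
Let $k\to\infty$. By \eqref{lim} and \eqref{rstar}, $\eta\mathcal A\leq C\int_{|y|>r_{1}}\rho_{\infty}$. This is false for large $r_{1}$.
\end{proof}

\begin{thm}\label{azero}
The estimate \eqref{main} also holds for $a=0$.
\end{thm}

\begin{proof}
Here i) or iii) holds. Fix $x$ and $r$, let all balls without a stated center be centered at $x$, and write $h=h(x,r)$. By Lemma \ref{absorb}, it suffices to show that for every $\Lambda\geq1$,
\begin{equation}\label{goal}
\mu(B_{r})\leq C\Lambda^{-\kappa}\mu(B_{10r})+C\Lambda^{q}r^{\gamma}h^{2}.
\end{equation}
Let $S$ be the maximum of $u$ on $\overline{B_{2r}}$, attained at $x'$.

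\emph{Case 1: $\mu(B_{6r})\leq\eps_{0}E(S)$.} Theorem \ref{harnack}, applied to $B_{4r}(x')$, gives $\rho(B_{2r})\leq C_{1}A(S)$. By \eqref{gA}, $\rho\leq qA(S)^{-2m/\gamma}u^{n/\gamma}$ in $B_{2r}$. Divide $B_{2r}\setminus B_{r}$ into $\lceil C_{1}/\eta_{0}\rceil$ shells of equal width. One of them has $\rho$-mass at most $\eta_{0}A(S)$. By Lemma \ref{sup}(b), $u\leq Ch$ on its middle sphere. Then \eqref{Poh} and \eqref{low2} give $\mu(B_{r})\leq Cr^{n}G(h)\leq Cr^{\gamma}h^{2}$.

\emph{Case 2: $\mu(B_{6r})>\eps_{0}E(S)$.} Let $0<s\leq S$. Since $E$ is nondecreasing, for each $y\in B_{2r}\cap\{u\geq s\}$ there is $d\leq8r$ with
\[
\mu(B_{d}(y))=\eps_{0}E(s)\leq\eps_{0}E(u(y)).
\]
Theorem \ref{harnack} gives $M(y,5d)\leq5^{\gamma}C_{1}A(u(y))\leq CE(s)/s$. By \eqref{weak},
\[
G(s)\,|\{u\geq s\}\cap B_{5d}(y)|\leq CG(s)\big(E(s)/s^{2}\big)^{n/\gamma}=CE(s)\leq C\mu(B_{d}(y)).
\]
Vitali's covering lemma now yields
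\[
G(s)\,|\{u\geq s\}\cap B_{2r}|\leq C\mu(B_{10r}).
\]
This is trivial for $s>S$. Summing over $s=2^{j}\Lambda h$, $j\geq0$, we get
\[
\int_{B_{2r}\cap\{u\geq\Lambda h\}}F\,(h/u)^{\kappa}\leq C\Lambda^{-\kappa}\mu(B_{10r}).
\]
The integral over $B_{2r}\cap\{u<\Lambda h\}$ is at most $C\Lambda^{q}r^{\gamma}h^{2}$, by \eqref{low2}. So \eqref{loc} gives \eqref{goal}.
\end{proof}

\subsection{Blowing-down and completion of the proof}
We return to $0\leq a<2m$. Since $2m-a=\frac\gamma2(q-2)$, the estimate \eqref{low2} at $x=0$ reads
\begin{equation}\label{inf}
\big(R^{\gamma/2}h(0,R)\big)^{q-2}\,\frac{G(h(0,R))}{h(0,R)^{q}}\leq C .
\end{equation}
As $G(t)/t^{q}$ is nonincreasing, $R^{\gamma/2}h(0,R)$ is bounded for $R\geq1$. By \eqref{main}, $\mu(\R^{n})<\infty$. We claim that $\mu(\R^{n})=0$.

Suppose that $\mu(\R^{n})>0$. Then \eqref{main} gives $h(0,R)\geq cR^{-\gamma/2}$ for large $R$. By \eqref{inf}, $\beta:=\lim_{t\to0}G(t)/t^{q}$ is finite. Hence
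\[
G(t)\leq\beta t^{q},\qquad g(t)\leq q\beta t^{q-1}\qquad\text{for all }t>0 .
\]

\emph{Step 1. We show that $c\leq|x|^{\gamma/2}u(x)\leq C$ for large $|x|$.} The lower bound follows from \eqref{basic}. For the upper bound let $r:=|x|/60$.

If $a=0$, then $E\geq\beta^{-\gamma/2m}$, while $\mu(B_{r}(x))\to0$ as $|x|\to\infty$. So Theorem \ref{harnack} gives
\[
c|x|^{\gamma/2}\leq M(x,r)\leq C_{1}A(u(x))\leq\frac{C_{1}E(1)}{\min\{1,u(x)\}},
\]
and the bound follows.

If $a>0$, take $\sigma:=\frac q{q-2}=\frac{n-a}{2m-a}>\frac n{2m}$. On $B_{r}(x)$ we have $\rho/u\leq Cr^{-a}u^{q-2}$. Hence
\[
(\rho/u)^{\sigma}\leq Cr^{-2a/(q-2)}u\rho\leq Cr^{n-2m\sigma}F .
\]
By Theorem \ref{apos}, $\int_{B_{r}(x)}F\leq C$. Lemma \ref{sup}(a) then gives $u(x)\leq Ch(x,r)\leq C|x|^{-\gamma/2}$.

\emph{Step 2. Blowing-down.} Choose points $x_{k}$ with $R_{k}:=|x_{k}|\to\infty$ and
\[
R_{k}^{\gamma/2}u(x_{k})\to v_{0}:=\liminf_{|x|\to\infty}|x|^{\gamma/2}u(x)>0 .
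\]
Put
\[
u_{k}:=R_{k}^{\gamma/2}u(R_{k}\cdot),\qquad\rho_{k}:=R_{k}^{n-\gamma/2}\rho(R_{k}\cdot),\qquad F_{k}:=R_{k}^{n}F(R_{k}\cdot).
\]
Then $u_{k}=K*\rho_{k}$ and $\rho_{k}\leq C|x|^{-(n+2m)/2}$. Along a subsequence, $u_{k}\to V$ and $F_{k}\to\beta|x|^{-a}V^{q}$ locally uniformly in $\R^{n}\setminus\{0\}$. Moreover $|x|^{\gamma/2}V\geq v_{0}$, with equality at some point of $\partial B_{1}$.

Since $\mu$ is finite, $(n-a)F_{k}-\frac\gamma2u_{k}\rho_{k}\to0$ in $L^{1}_{loc}(\R^{n}\setminus\{0\})$. So, along a further subsequence, $\rho_{k}\to\rho_{V}:=q\beta|x|^{-a}V^{q-1}$ a.e. By dominated convergence, $V=K*\rho_{V}$, and \eqref{Poh} on $B_{R_{k}}$ passes to the limit:
\begin{equation}\label{flux}
\frac1q\int_{\partial B_{1}}V\rho_{V}=\mu(\R^{n})+\frac\gamma2\int_{|x|<1}\int_{|y|>1}\frac{|y|^{2}-|x|^{2}}{|x-y|^{\gamma+2}}\rho_{V}(x)\rho_{V}(y)\,dy\,dx .
\end{equation}

\emph{Step 3. The identity \eqref{flux} is impossible.} A constant multiple of $V$ satisfies the hypotheses of (B), so $V$ is radial. For $|x|=e^{t}$ put
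\begin{gather*}
v(t):=|x|^{\gamma/2}V(x),\qquad f(t):=|x|^{(n+2m)/2}\rho_{V}(x)=q\beta v(t)^{q-1},\\
k(t):=\int_{S^{n-1}}(2\cosh t-2e_{1})^{-\gamma/2}\,de ,
\end{gather*}
where $e_1$ is the first coordinate of $e$. The kernel $k$ is even and decreases to $0$ on $(0,\infty)$. We have $v=k*f$, and $f\geq f(0)$ by the choice of $x_{k}$. In these variables \eqref{flux} becomes
\[
\frac{f(0)v(0)}q=\frac{\mu(\R^{n})}{|S^{n-1}|}+\int_{-\infty}^{0}\int_{0}^{\infty}|k'(t'-t)|\,f(t)f(t')\,dt'dt .
\]
Now $f(t)f(t')\geq\frac12f(0)(f(t)+f(t'))$. So the double integral is at least
\[
\frac{f(0)}2\int_{\R}k(t)f(t)\,dt=\frac{f(0)v(0)}2 .
\]
Since $q>2$, this is a contradiction.

Therefore $\mu\equiv0$, which means that $tg(t)=qG(t)$ on the range of $u$. By Theorem \ref{equiv}, this range contains $(0,\sup u)$. So $G(t)/t^{q}$ is constant on that interval, and Theorem \ref{T1} follows. \qed

\section{Proof of Theorem \ref{T2}}

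The condition on $g$ is necessary by Theorem \ref{T1}. If $a=0$, Theorems \ref{T1} and \ref{equiv} show that every nontrivial solution satisfies the integral equation in (A). This gives its form.

Conversely, let $g(t)=ct^{q-1}$ on $(0,t_{0})$. The equation $(-\Delta)^{m}U=c|x|^{-a}U^{q-1}$ has a positive radial solution $U\in C^{2m}(\R^{n}\setminus\{0\})\cap C(\R^{n})$. For $m\geq2$ this is part of the existence theorem of \cite{NY}. For $m=1$ one can take a multiple of $(1+|x|^{2-a})^{-\frac{n-2}{2-a}}$. By Theorem \ref{equiv}, $U$ is superharmonic. Being radial, it is bounded by $U(0)$. For small $\lambda>0$, the function $\lambda^{\gamma/2}U(\lambda x)$ solves the same equation and takes values in $(0,t_{0})$. It is therefore a bounded positive solution of \eqref{PDE}. \qed

\end{document}
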